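\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathsf K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rot}{\mathrm o}
\newcommand{\Cmax}{\C_{\max}^{\G_n,h}}
\newcommand{\Csec}{\C_{\mathrm{sec}}^{\G_n,h}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Second largest component of GFF level sets on expanders]{The second largest component for the level-set percolation of the Gaussian free field on regular expander graphs}
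\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets of the zero-average Gaussian free field on $d$-regular expanders with $N$ vertices. For a class of locally tree-like expanders, \v Cern\'y proved that the supercritical level set has a giant component and that the other components have size $o(N)$. For the same class we find the asymptotic law of the second largest component. Its size is $I_h^{-1}(\log N-\frac52\log\log N)$ up to a tight error, where $I_h$ is a decay rate on the $d$-regular tree. We also show that \v Cern\'y's theorem holds for all locally convergent expanders, with no assumption on cycles. The second largest component has order $\log N$ if the girth diverges, however slowly, or if the graphs are vertex-transitive. On general expanders it can have polynomial size.
\end{abstract}

\maketitle

\section{Introduction}

The level sets of the Gaussian free field are among the few strongly correlated percolation models whose phase transition can be analysed in detail, see \cite{BLM87,RS13,DGRS20} for $\mathbb Z^d$ and \cite{Szn16,AC20a,CL23} for regular trees. On a finite graph the field is defined only up to an additive constant, which is fixed by requiring its values to sum to zero. Ab\"acherli and \v Cern\'y \cite{AC20b} and \v Cern\'y \cite{Cer21} established a phase transition for this field on locally tree-like expanders. The size of the second largest supercritical component was left open in \cite{Cer21}. We determine it here, and we examine which assumptions on the graphs are needed.

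Fix $d\ge3$. The setting of \cite{AC20b,Cer21} is a sequence of graphs $(\G_n)_{n\ge1}$ with the following properties.

\begin{assumption}\label{ass}
For some $\alpha,\beta\in(0,1)$ and $N_n\to\infty$:
\begin{enumerate}
\item $\G_n$ is simple, connected and $d$-regular, and has $N_n$ vertices.
\item Each ball of radius $\lfloor\alpha\log_{d-1}N_n\rfloor$ in $\G_n$ contains at most one cycle.
\item The simple random walk on $\G_n$ has spectral gap at least $\beta$.
\end{enumerate}
\end{assumption}

Typical random $d$-regular graphs are examples. Let $\Psi_{\G_n}$ be the zero-average Gaussian free field on $\G_n$ (see Section~\ref{s:pre}). We write $\Cmax$ and $\Csec$ for the largest and the second largest component of $\{x:\Psi_{\G_n}(x)\ge h\}$. For the Gaussian free field $\varphi$ on the $d$-regular tree $\T_d$ with root $\rot$, let $\C^h_\rot$ be the component of $\rot$ in $\{\varphi\ge h\}$, and set
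\begin{equation}\label{eta}
\eta(h)=P(|\C_\rot^h|=\infty),\qquad h_\star=\sup\{h:\eta(h)>0\}.
\end{equation}
We write `whp' for `with probability tending to one as $n\to\infty$'. Under Assumption~\ref{ass}, if $h>h_\star$ then $|\Cmax|\le C_h\log N_n$ whp \cite[Theorem~4.1]{AC20b}. If $h<h_\star$, the main theorem of \cite{Cer21} states that
\begin{equation}\label{lln}
|\Cmax|/N_n\to\eta(h)\quad\text{and}\quad|\Csec|/N_n\to0\qquad\text{in probability.}
\end{equation}

Our main result gives the asymptotic law of the largest non-giant component in both phases. Let $\mathcal L_n=|\Csec|$ if $h<h_\star$, and $\mathcal L_n=|\Cmax|$ if $h>h_\star$.

\begin{theorem}\label{t:main}
Let $h\ne h_\star$. There are $a_h,I_h\in(0,\infty)$, depending only on $d$ and $h$, such that
\begin{equation}\label{pk}
P(|\C_\rot^h|=k)\sim a_hk^{-3/2}e^{-I_hk}\qquad\text{as }k\to\infty.
\end{equation}
For every sequence of graphs satisfying Assumption~\ref{ass},
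\begin{equation}\label{law}
\lim_{n\to\infty}\sup_{k\ge1}\Big|P(\mathcal L_n<k)-\exp\Big(-\frac{a_h}{1-e^{-I_h}}N_nk^{-5/2}e^{-I_hk}\Big)\Big|=0.
\end{equation}
In particular, the sequence $\mathcal L_n-I_h^{-1}(\log N_n-\frac52\log\log N_n)$ is tight.
\end{theorem}

Next we remove Assumption~\ref{ass}(b). Suppose that $\G_n$ converges locally, in the sense of Benjamini and Schramm, to a random rooted graph $(\mathbb G,\rot)$. This always holds along a subsequence. In the next three theorems, $\eta$ and $h_\star$ are defined by \eqref{eta} for the Gaussian free field on $\mathbb G$, averaging also over $(\mathbb G,\rot)$.

\begin{theorem}\label{t:giant}
If $(\G_n)$ satisfies Assumption~\ref{ass}(a,c) and converges locally, then \eqref{lln} holds for every $h<h_\star$.
\end{theorem}

Let $R_n$ be the largest $R$ such that every ball of radius $R$ in $\G_n$ contains at most one cycle. If $R_n\to\infty$, then the local limit is $\T_d$.

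\begin{theorem}\label{t:log}
In the setting of Theorem~\ref{t:giant}, assume that either \textup{(i)} $R_n\to\infty$, or \textup{(ii)} every $\G_n$ is vertex-transitive. Then for every $h<h_\star$ there are $c,C\in(0,\infty)$ such that $c\log N_n\le|\Csec|\le C\log N_n$ whp.
\end{theorem}

An additional hypothesis such as (i) or (ii) cannot be avoided.

\begin{theorem}\label{t:counter}
For every sufficiently large odd $d$ there are a sequence $(\G_n)$ as in Theorem~\ref{t:giant}, a level $h<h_\star$ and $c>0$ such that $|\Csec|\ge N_n^c$ whp.
\end{theorem}

Two earlier results are closest to ours. Conchon-Kerjan \cite{Con21} proved that $|\Csec|$ has order $\log N_n$ on the uniformly random regular graph, under the joint law of the graph and the field. Theorem~\ref{t:log} extends this to deterministic graphs, and Theorem~\ref{t:main} sharpens it also for random ones. Goswami and Pal \cite{GP26} recently proved a logarithmic upper bound on all bounded-degree expanders for a different model, the level sets on the \emph{metric} graph, whose critical level is always $0$. Theorem~\ref{t:counter} shows that their result does not extend to the whole supercritical phase of the discrete model. For large odd $d$, it confirms Conchon-Kerjan's conjecture that expansion alone is insufficient (see the discussion in \cite[Section~1.1]{GP26}).

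For Bernoulli percolation, the locality of the giant component on expanders was developed in \cite{ABS04,BNP11,KLS20,ABS21}. Polynomially large second components were constructed in \cite{KLS20}. A logarithmic bound was proved in \cite{DK24} under a sparsity condition which holds for girth at least $C\log\log N_n$. The term $\frac52\log\log N_n$ is familiar from the Erd\H os--R\'enyi graph \cite{ER60}.

We now describe the proofs. As in \cite{DGRS20,Cer21}, we split off an i.i.d.\ part of the field and use it for sprinkling. The basic estimate, proved in Section~\ref{s:spr}, says that a component is exponentially unlikely to pass close to other large components at many places. This is in the spirit of the `many touches' arguments of \cite{HH21,DERST26}. In our version the other components need only exceed a large \emph{constant} size, so no mesoscopic components are required. Theorem~\ref{t:giant} follows in Section~\ref{s:giant}. For Theorem~\ref{t:log} we show in Section~\ref{s:log} that such components occur near every connected set, with an exponential rate that does not depend on that constant size. This uses Gaussian concentration, together with the trifurcations of Burton and Keane \cite{BK89} in case (i) and the sprinkling of \cite{ABS04} in case (ii). The example of Section~\ref{s:counter} surrounds a supercritical core by a subcritical shell, an idea taken from \cite{KLS20}.

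Theorem~\ref{t:main} needs two more ingredients. Section~\ref{s:tree} proves \eqref{pk} by an infinite-dimensional version of the square-root singularity analysis of \cite[Chapter~VII]{FS09}. Section~\ref{s:comp} compares the probabilities of individual components on $\G_n$ and on $\T_d$. A coupling does not suffice there, because the relevant components can be much larger than the radius in Assumption~\ref{ass}(b). Section~\ref{s:poi} concludes by a Poisson approximation.

\section{Preliminaries}\label{s:pre}

Assumption~\ref{ass}(a,c) is in force throughout. We mostly omit $n$ and write $\G$, $N$, $\Psi$, and $V$ for the vertex set. The set $B(A,r)$ consists of the vertices within distance $r$ of $A$, and $\partial A=B(A,1)\setminus A$. Balls of radius $r$ have at most $D_r=d^{r+1}$ vertices. Disjoint paths are vertex-disjoint. For a field $f$, a vertex is \emph{open} at level $h$ if it lies in $E^{\ge h}(f)=\{f\ge h\}$. We let $\C_x^h(f)$ be the component of $x$ in this set, and $W_k(f,h)=\{x:|\C_x^h(f)|\ge k\}$. Constants $c,C$ may change from line to line and do not depend on $n$.

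Let $Q$ be the transition matrix of the simple random walk, $\bar Q=(\Id+Q)/2$, and let $J$ be the matrix with all entries $1/N$. The field $\Psi$ is centred Gaussian with covariance $G=\frac12\sum_{t\ge0}(\bar Q^t-J)$. This matrix vanishes on constants and equals $(\Id-Q)^{-1}$ on their orthogonal complement. With $G^L=\frac12\sum_{t\le L}\bar Q^t$, the spectral gap gives
\begin{equation}\label{trunc}
|G(y,z)-G^L(y,z)|\le Ce^{-cL}+(L+1)/N.
\end{equation}
The entry $G^L(y,z)$ is determined by $B(y,L)$ and vanishes if $z\notin B(y,L)$.

On an infinite $d$-regular graph with $\Id-Q\ge\beta$ on $\ell^2$, the Gaussian free field $\varphi$ has covariance $g=(\Id-Q)^{-1}$, and the analogue of \eqref{trunc} holds without the last term. This applies to any local limit $\mathbb G$, as the Poincar\'e inequality for finitely supported functions passes to the limit. On $\T_d$ we have $g(y,z)=\frac{d-1}{d-2}(d-1)^{-\mathrm{dist}(y,z)}$.

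We use the following standard facts. Let $X,X'$ be centred Gaussian vectors in $\mathbb R^m$ whose covariances $\Sigma,\Sigma'$ have spectrum in $[\frac14,C_0]$. The constants below do not depend on $m$.
\begin{enumerate}[label=(G\arabic*)]
\item $P(|X|^2\ge t)\le e^{m-ct}$.
\item If $\mathcal O$ is an orthant with apex $(h,\dots,h)$, then $P(X\in\mathcal O)\ge e^{-Cm}$. Hence, by (G1), $E[|X|^2\mid X\in\mathcal O]\le Cm$.
\item If $\Sigma\le\Sigma'$, then the density of $X$ is at most $(\det\Sigma'/\det\Sigma)^{1/2}$ times that of $X'$. This does not require the bound $C_0$.
\item The total variation distance of $X$ and $X'$ is at most $C\sum_{y,z}|\Sigma(y,z)-\Sigma'(y,z)|$.
\item $P(X\in A)P(X\in A')\le\exp(-c\,\mathrm{dist}(A,A')^2)$ for Borel sets $A,A'$, see \cite{Led01}.
\end{enumerate}

To remove the degeneracy of $\Psi$, let $\Phi=\Psi+N^{-1/2}Z$, where $Z$ is an independent standard normal variable. The covariance $G+J$ of $\Phi$ has spectrum in $[\frac12,\frac1\beta]$. On a set of at most $N/2$ vertices, the restriction of $G\ge\frac12(\Id-J)$ is at least $\frac14\Id$, and adding $J$ multiplies its determinant by at most $3$. By (G3),
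\begin{equation}\label{psiphi}
P(\C_x^h(\Psi)=T)\le2P(\C_x^h(\Phi)=T)\qquad\text{if }(d+1)|T|\le N/2.
\end{equation}

If $\G_n$ converges locally to $(\mathbb G,\rot)$, then for fixed $k$, for $h_n\to h$ and for $f\in\{\Psi,\Phi\}$,
\begin{equation}\label{local}
|W_k(f,h_n)|/N\to P(|\C_\rot^h|\ge k)\ge\eta(h)\qquad\text{in probability.}
\end{equation}
Indeed, the event $\{x\in W_k\}$ depends only on the field in $B(x,k)$. By \eqref{trunc} and (G4), up to errors $C_ke^{-cL}+o(1)$, its probability is determined by $B(x,k+L)$, and two such events at distance larger than $2k+L$ are independent. Chebyshev's inequality gives \eqref{local}.

\begin{lemma}\label{l:paths}
\begin{enumerate}
\item $|B(A,r)|\ge\min\{(1+\beta/2)^r|A|,N/2\}$.
\item If $|A'\cap B(A,r)|\ge t$, then $A$ and $A'$ are joined inside $B(A,r)$ by at least $t/D_{2r}$ disjoint paths of length at most $r$.
\item For every $\theta>0$ there are $r$ and $\zeta>0$ such that any two sets of at least $\theta N$ vertices are joined by at least $\zeta N$ disjoint paths of length at most $r$.
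\end{enumerate}
\end{lemma}

\begin{proof}
The spectral gap gives $|\partial A|\ge\beta|A|(1-|A|/N)$. This implies (a). It also implies that $|B(A,r)|\ge(1-\theta/2)N$ if $|A|\ge\theta N$ and $r=r(\theta)$ is large, so (c) follows from (b). For (b), take a maximal subset of $A'\cap B(A,r)$ with mutual distances larger than $2r$, and join each of its points to $A$ by a shortest path.
\end{proof}

Cutting minimal subtrees of size at least $m$ off a spanning tree shows the following:
\begin{equation}\label{pieces}
\parbox{0.82\textwidth}{A connected graph with degrees at most $d$ and at least $m$ vertices can be partitioned into connected pieces with sizes in $[m,dm]$.}
\end{equation}
We call $x$ \emph{$L$-treelike} if $B(x,L)$ contains no cycle.

\begin{lemma}\label{l:treelike}
\begin{enumerate}
\item If $R_n\to\infty$, $L$ is fixed and $n$ is large, then in every connected set of at least $2D_{2L}$ vertices, at least half of the vertices are $L$-treelike.
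\item If $2r+L\le R_n$, then at most $ND_{2L}/\min\{(1+\beta/2)^r,N/2\}$ vertices are not $L$-treelike.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2r+L\le R_n$, and let $y,y'$ be two vertices in a ball of radius $r$ which are not $L$-treelike. Both $B(y,L)$ and $B(y',L)$ lie in $B(y,R_n)$. They therefore contain the same cycle, and $\mathrm{dist}(y,y')\le2L$. So a ball of radius $r$ contains at most $D_{2L}$ such vertices. Now (a) follows from \eqref{pieces} with $m=2D_{2L}$, and (b) from double counting and Lemma~\ref{l:paths}(a).
\end{proof}

\section{Sprinkling along an exploration}\label{s:spr}

Since $G+J\ge\frac12\Id$, we can write $\Phi=\Phi'+\frac12\xi$. Here the $\xi(y)$ are i.i.d.\ standard normal, and $\Phi'$ is an independent Gaussian field whose covariance has spectrum in $[\frac14,\frac1\beta]$. Given $K$, call $y$ \emph{good} if $|\Phi'(y)|\le K$, and \emph{bad} otherwise. By (G1),
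\begin{equation}\label{bad}
P(U\text{ contains at least }t\text{ bad vertices})\le e^{|U|-cK^2t},\qquad U\subset V.
\end{equation}
Fix $h<h'$ and let $\mathcal F=\sigma(\Phi',E^{\ge h'}(\Phi))$. Given $\mathcal F$, the events $\{\Phi(y)\ge h\}$ are independent, and
\begin{equation}\label{p}
P(\Phi(y)\ge h\mid\mathcal F)\ge p:=\min_{|a|\le K}P\big(h\le a+\tfrac12\xi(y)<h'\big)>0\qquad\text{for good }y.
\end{equation}

Given also $r$ and $m$, set $W=W_m(\Phi,h')$ and $\C_y=\C_y^h(\Phi)$. A vertex $y\in E^{\ge h}(\Phi)$ is a \emph{contact} if it is joined to $W\setminus\C_y$ by a path of length at most $r$ all of whose vertices are good.

\begin{proposition}\label{p:contact}
For all $h<h'$, $K$, $r$ and $\gamma>0$ there are $m,c,C$ such that, for all $n$, $x$ and $k$,
\[
P\big(|\C_x|\ge k\text{ and }\C_x\text{ contains at least }\gamma|\C_x|\text{ contacts}\big)\le Ce^{-ck}.
\]
The same $m,c,C$ work for all levels smaller than $h$.
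\end{proposition}

\begin{proof}
Condition on $\mathcal F$, and call the components of $W$ \emph{seeds}. Each seed has at least $m$ vertices, and is either contained in $\C_x$ or disjoint from it.

We explore $\C_x$ by testing vertices one at a time for being open at level $h$, starting with $x$. At any time, a seed is \emph{untouched} if none of its vertices has been tested. The \emph{rank} of a vertex is the minimal length of a path of good vertices from it to an untouched seed, or $\infty$ if there is no such path. Ranks can only increase with time. Among the untested neighbours of the open vertices found so far, we always test one of minimal rank. The rank of a test is the rank of its vertex just before the test.

Let $n_j$ be the number of tests of rank at most $j$, and $o_j$ the number of those which find an open vertex. A test of rank $0$ touches a new seed, which then lies in $\C_x$. A seed disjoint from $\C_x$ is never touched. Hence
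\begin{equation}\label{ends}
n_0\le|\C_x|/m,\qquad n_r\ge\text{the number of contacts in }\C_x.
\end{equation}

We claim that
\begin{equation}\label{charge}
o_j\le(d+2)n_{j-1},\qquad j\ge1.
\end{equation}
Suppose that a test of rank $i\in[1,j]$ finds $z$ open. This test touches no new seed, so it changes no rank, and $z$ has a neighbour $z'$ of rank at most $i-1$. If $z'$ was tested earlier, that test had rank at most $i-1$, and we charge $z$ to it. Otherwise $z'$ is now available, so the next test has rank at most $i-1$, and we charge $z$ to that one. No test is charged more than $d+1$ times. Thus $o_j\le n_0+(d+1)n_{j-1}$, which gives \eqref{charge}.

Vertices of finite rank are good. By \eqref{p}, the successive outcomes of the tests of rank at most $j$ dominate i.i.d.\ Bernoulli$(p)$ variables. Chernoff's bound gives
\[
P(n_j\ge a,\ o_j<pn_j/2\mid\mathcal F)\le\sum_{i\ge a}e^{-pi/8}.
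\]
Take $\lambda=p/(2d+4)$ and $a=\lambda^r\gamma k$. Outside an event of probability $Ce^{-ck}$, for each $1\le j\le r$, the inequality $n_j\ge a$ implies $n_{j-1}\ge\lambda n_j$. On the event in the proposition we have $n_r\ge\gamma|\C_x|\ge\gamma k$, so induction gives $n_0\ge\lambda^r\gamma|\C_x|$. This contradicts \eqref{ends} if $m>1/(\lambda^r\gamma)$. Finally, $p$ increases when $h$ decreases.
\end{proof}

\section{The giant component / Proof of Theorem~\ref{t:giant}}\label{s:giant}

Fix $h'\in(h,h_\star)$ and $\eps\in(0,\eta(h')/4)$. We first consider the components of $\Phi$ at level $h_n=h+N^{-1/4}$.

By Lemma~\ref{l:paths}(c) and \eqref{bad} we can fix $r$ and $K$ such that, whp, any two sets of at least $\eps N/3$ vertices are joined by a path of good vertices of length at most $r$. Take $m$ from Proposition~\ref{p:contact}, applied with the levels $(h+h')/2<h'$ and $\gamma=\eps$. By \eqref{local}, the set $W=W_m(\Phi,h')$ has at least $\eta(h')N/2$ vertices whp. Assume that both events occur.

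Let $\C^*$ be a component containing the largest number of vertices of $W$. Each of the other components contains at most $|W|/2$ of them. Merge these other components into groups for as long as it is possible to keep at most $|W|/2$ vertices of $W$ in each group. At the end any two groups together contain more than $|W|/2$, so there are at most three groups.

If $A$ is one of the groups, then $|W\setminus A|\ge\eps N/3$. So $A$ contains fewer than $\eps N/3$ non-contacts, since otherwise one of them would be joined to $W\setminus A$ by a short good path. It follows that the components other than $\C^*$ in which the fraction of contacts is below $\eps$ have total size at most $\eps N/(1-\eps)\le2\eps N$.

By Proposition~\ref{p:contact}, the components with at least $k$ vertices and a fraction of contacts at least $\eps$ have expected total size at most $Ce^{-ck}N$. Markov's inequality yields
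\[
P\big(|\C^*|\ge|W_k(\Phi,h_n)|-3\eps N\big)\ge1-C\eps^{-1}e^{-ck}-o(1).
\]
By \eqref{local}, and since $k$ is arbitrary, $|\C^*|\ge(\eta(h)-4\eps)N$ whp.

We have $E^{\ge h_n}(\Phi)\subset E^{\ge h}(\Psi)$ whp, so the same lower bound holds for $|\Cmax|$. On the other hand,
\[
|\Cmax|+|\Csec|\le|W_k(\Psi,h)|+2k,
\]
and by \eqref{local} the right-hand side is at most $(\eta(h)+\eps)N$ whp if $k$ is large. This proves \eqref{lln}.\qed

\section{Robustness / Proof of Theorem~\ref{t:log}}\label{s:log}

In this section we assume (i) or (ii), and fix $h<h'<h''<h_\star$. A set $U\subset V$ is \emph{$(a,m)$-robust} if for every $\Pi\subset V$ with $|\Pi|\le a|U|$, more than $a|U|$ vertices of $U$ lie in components of $E^{\ge h''}(\Phi)\setminus\Pi$ of size at least $m$. The point of the next lemma is that $a$ does not depend on $m$.

\begin{lemma}\label{l:robust}
There is $a>0$ with the following property. For every $m$ there is $k_0$ such that, for large $n$, every connected $U$ with $|U|\ge k_0$ is $(a,m)$-robust with probability at least $a$.
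\end{lemma}

\begin{proof}[Proof in case \textup{(i)}]
Call $y$ a \emph{trifurcation} if it is $m$-treelike and is the starting point of three paths of length $m$ which are open at level $h''$ and disjoint apart from $y$. On $\T_d$ the branches at the root are i.i.d.\ given $\varphi(\rot)$. As $\eta(h'')>0$, the root is a trifurcation with probability at least $4\tau$, for some $\tau>0$ independent of $m$.

By \eqref{trunc} and (G4), there is $L=L(m)$ such that for large $n$ every $L$-treelike vertex is a trifurcation with probability at least $2\tau$. By Lemma~\ref{l:treelike}(a), the expected number of trifurcations in $U$ is at least $\tau|U|$ if $|U|\ge k_0=2D_{2L}$. Hence there are at least $\tau|U|/2$ of them with probability at least $\tau/2$.

Let $A$ be a component of $E^{\ge h''}(\Phi)\setminus\Pi$ with $|A|<m$ which contains a trifurcation. Then $A\cup\partial A$ spans a tree. The three paths from any trifurcation in $A$ all leave $A$ through $\Pi$. So this trifurcation has degree at least $3$ in the subtree spanned by the leaves $\partial A\cap\Pi$. Therefore $A$ contains fewer trifurcations than there are edges from $A$ to $\Pi$.

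In total, at most $(d+1)|\Pi|$ trifurcations lie in $\Pi$ or in components of size less than $m$. We may take $a=\tau/(2d+6)$.
\end{proof}

\begin{proof}[Proof in case \textup{(ii)}]
We first show that for some $\eps>0$, whp,
\begin{equation}\label{robgiant}
E^{\ge h''}(\Phi)\setminus\Pi\text{ has a component of size at least }\eps N\text{ whenever }|\Pi|\le\eps N.
\end{equation}
Fix $h'''\in(h'',h_\star)$ and $\theta=\eta(h''')/2$. Take $r,\zeta$ from Lemma~\ref{l:paths}(c) for $\theta/3$, and $K$ such that whp at most $\zeta N/2$ vertices are bad. Let $\mathcal F$ and $p$ be as in \eqref{p} for the levels $h''<h'''$. Set $\zeta'=\zeta p^{r+1}/4$ and fix $m_1>4/\zeta'$.

The set $W_{m_1}(\Phi,h''')$ has at least $\theta N$ vertices whp. Partition it as in \eqref{pieces}, with $m_1$ in place of $m$. Consider a splitting of the pieces into two groups of at least $\theta N/3$ vertices each. The groups are joined by $\zeta N/2$ disjoint good paths of length at most $r$. Given $\mathcal F$, at least $\zeta'N$ of these paths are open at level $h''$, except with probability $e^{-\zeta'N/4}$. There are at most $2^{N/m_1}$ splittings, so whp this holds for all of them.

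Now let $(dm_1+1)\eps<\min\{\zeta',\theta/6\}$ and $|\Pi|\le\eps N$. The pieces meeting $\Pi$ cover at most $dm_1\eps N$ vertices. Suppose that all components of $E^{\ge h''}(\Phi)\setminus\Pi$ are smaller than $\theta N/6$. Then the other pieces can be split into two groups of at least $\theta N/3$ vertices which are not connected in this set. Add the pieces meeting $\Pi$ to the first group. Each of the $\zeta'N$ open paths between the groups must then hit $\Pi$ or a piece meeting $\Pi$, which is impossible. This proves \eqref{robgiant}.

Suppose now that some $U\ne\emptyset$ is $(a,m)$-robust with probability less than $a$. Take $j=\lceil a^{-1/2}N/|U|\rceil$ images of $U$ under independent uniform automorphisms, independent of $\Phi$. For each image which is not robust choose a set witnessing this, and let $\Pi$ be the union of these sets. Then $|\Pi|\le ja|U|\le2\sqrt aN$.

We count the vertices in components of $E^{\ge h''}(\Phi)\setminus\Pi$ of size at least $m$. Those in no image contribute at most $Ne^{-1/\sqrt a}$ in expectation. The robust images contribute at most $ja|U|$ in expectation, and the other images at most $ja|U|$. The total is at most $(e^{-1/\sqrt a}+4\sqrt a)N$. If $a$ is small in terms of $\eps$, and $n$ is large in terms of $m$, this contradicts \eqref{robgiant}.
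\end{proof}

Suppose that $U$ is $(a,m)$-robust for a configuration $f$, and that another configuration $f'$ satisfies $|U\cap W_m(f',h')|\le a|U|$. Then $\Pi=\{f\ge h''\}\cap\{f'<h'\}$ has more than $a|U|$ elements, so $|f-f'|^2\ge a(h''-h')^2|U|$. By (G5), for $U$ and $n$ as in Lemma~\ref{l:robust},
\begin{equation}\label{dense}
P\big(|U\cap W_m(\Phi,h')|\le a|U|\big)\le a^{-1}e^{-a'|U|},
\end{equation}
where $a'>0$ does not depend on $m$.

\begin{proposition}\label{p:tail}
There are $\delta,c,C>0$ such that $P(|\C_x^h(\Psi)|=k)\le Ce^{-ck}$ for large $n$, all $x$ and all $k\le\delta N$.
\end{proposition}

\begin{proof}
By \eqref{psiphi} it suffices to consider $\Phi$. We choose the parameters in the following order.
\begin{itemize}
\item Take $M$ with $aM\ge2$ and $a'M\ge\log(e^2d)$.
\item Take $r$ with $(1+\beta/2)^r\ge M$, and $\delta$ with $2\delta\max\{M,d+1\}\le1$.
\item Set $\gamma=1/(2D_{2r})$, and take $K$ so large that the right-hand side of \eqref{bad} is at most $(e^2d)^{-k}$ when $|U|\le D_rk$ and $t=\gamma k$.
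\item Take $m$ from Proposition~\ref{p:contact}, and $k_0$ from Lemma~\ref{l:robust}.
\end{itemize}
We may assume that $k\ge k_0$. There are at most $(ed)^k$ connected sets $S\ni x$ with $|S|=k$. Each satisfies $|B(S,r)|\ge Mk$ by Lemma~\ref{l:paths}(a). We apply \eqref{dense} and \eqref{bad} to the sets $B(S,r)$. Outside an event of probability $Ce^{-k}$, each of these sets contains at least $2k$ vertices of $W=W_m(\Phi,h')$ and fewer than $\gamma k$ bad vertices.

Suppose that this is the case and that $|\C_x|=k$. Taking $S=\C_x$, Lemma~\ref{l:paths}(b) gives $2\gamma k$ disjoint paths of length at most $r$ from $\C_x$ to $W\setminus\C_x$ inside $B(S,r)$. At least $\gamma k$ of them are good, so $\C_x$ contains at least $\gamma k$ contacts. Proposition~\ref{p:contact} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}]
By Proposition~\ref{p:tail} and a union bound, whp no component has size in $[C\log N,\delta N]$ if $C$ is large. Theorem~\ref{t:giant} gives $|\Csec|\le\delta N$ whp, and the upper bound follows.

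For the lower bound let $k=\lceil\eps\log N\rceil$. There are at least $\sqrt N/d$ vertices at mutual distances larger than $\frac12\log_dN$. Choose a connected set $T_i$ of size $k$ containing each of them. By (G2), the events $\{T_i\text{ is a component}\}$ have probability at least $N^{-C\eps}$. By \eqref{trunc} and (G4), their pairwise covariances are at most $N^{-c}$. Here $c$ and $C$ do not depend on $\eps$, provided it is small. For small $\eps$, Chebyshev's inequality shows that one of the events occurs whp. This component is not the giant one.
\end{proof}

\section{A large second component / Proof of Theorem~\ref{t:counter}}\label{s:counter}

Let $d$ be large and odd, and $h=d^{1/4}$. A \emph{block} is the complete graph on $d+1$ vertices with three disjoint edges removed. The six endpoints of these edges are its \emph{ports}, and they span a connected subgraph. For a $6$-regular graph $X$, let $X^\bullet$ be the $d$-regular graph obtained by replacing the vertices by blocks and the edges by edges between ports, using each port once.

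Let $\mathbb H=\T_6^\bullet$. Let $\mathbb H_\ell$ be obtained from $\mathbb H$ by keeping the blocks of generations $0,\dots,\ell$ and replacing each branch beyond them by a branch of $\T_d$. In these graphs every block and every tree vertex has at least two children. So their isoperimetric constants are bounded below, and $\Id-Q\ge c(d)>0$ uniformly in $\ell$.

\emph{The blocks are supercritical.} Consider $\varphi$ on $\mathbb H$ or $\mathbb H_\ell$, and a port $u$ leading to a child block. Given the field outside the branch beyond $u$, the field in this branch is $\varphi(u)$ times a non-negative function, plus the centred free field $\varphi^0$ of the branch killed at $u$.

Variances equal $d$ times effective resistances. Only six edges leave the child block, so $\varphi^0$ has variance at least $d/6$ at each of its ports. Two ports have at least $d-3$ common neighbours, so the difference of their values has variance at most $2d/(d-3)$. For large $d$, therefore, $\varphi^0\ge2h$ at all six ports with probability at least $1/3$. The same holds for $\varphi$ on the root block.

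Thus the blocks reached through ports that are all open at level $2h$ dominate a Galton--Watson tree with offspring law $\mathrm{Bin}(5,1/3)$. It follows that $h_\star\ge2h$ for $\mathbb H$. It also follows that in $\mathbb H_\ell$, with probability bounded below in $\ell$, the level-$h$ component of a port of the root block has at least $(3/2)^\ell$ vertices.

\emph{The tree branches are subcritical.} Let $y_0$ be a port of generation $\ell$, and let $y_1,\dots,y_\ell$ descend into the attached tree. Then $\varphi(y_i)=\varphi(y_{i-1})/(d-1)+Y_i$ with independent $Y_i\sim\mathcal N(0,\frac d{d-1})$. So $\sum_{i=1}^\ell\varphi(y_i)$ has variance at most $2\ell$ for large $\ell$, and the path is open with probability at most $e^{-\ell\sqrt d/4}$. There are at most $6(5d)^\ell$ such paths, so with probability tending to one none is open.

Call the blocks together with the first $\ell$ levels of the trees the \emph{core} of $\mathbb H_\ell$. We have shown that, with probability bounded below, the core contains a component of size at least $(3/2)^\ell$ together with its boundary.

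\emph{The finite graphs.} Let $X_n$ be $6$-regular expanders of diverging girth \cite{LPS88}. Then the $X_n^\bullet$ are expanders converging locally to $\mathbb H$. Let $\ell=\lfloor c_1\log|X_n|\rfloor$. Take $\ell$ copies of $\mathbb H_\ell$ with the trees cut at depth $C_1\ell$. Given $C_1$, we take $c_1$ so small that the copies have at most $|X_n|^{1/4}$ vertices in total.

Assign $(d-1)/2$ edges of $X_n^\bullet$ to each leaf of these copies, all these edges being disjoint. Replace each such edge by two edges joining its endpoints to the leaf. The resulting graph $\G_n$ is simple, connected and $d$-regular, and converges locally to $\mathbb H$.

Its spectral gap is bounded below independently of $C_1$. To see this, let $f$ have mean zero on the vertices of $X_n^\bullet$, and let $\mathcal E(f)$ be its Dirichlet energy on $\G_n$. Its energy on $X_n^\bullet$ is at most $2\mathcal E(f)$. So the sum of $f^2$ over $X_n^\bullet$, and hence over the leaves, is at most $C\mathcal E(f)$. The same bound for the copies follows by extending $f$ by zero and using $\Id-Q\ge c(d)$ on $\mathbb H_\ell$.

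The cores have at most $e^{C\ell}$ vertices in total, with $C$ independent of $C_1$. Choose $C_1$ large and apply \eqref{trunc} with $L=(C_1-2)\ell$, and (G4). The law of $\Psi$ on the cores is then within $o(1)$ in total variation of $\ell$ independent copies of the law of $\varphi$ on the core of $\mathbb H_\ell$. Hence whp there is a component with size between $(3/2)^\ell$ and $N^{1/4}$. By Theorem~\ref{t:giant} it is not the largest one.\qed

\section{Finite components on the tree}\label{s:tree}

From now on $\varphi$, $\eta$ and $h_\star$ refer to $\T_d$. We write $\C=\C_\rot^h$ and $p_k=P(|\C|=k)$.

\begin{proposition}\label{p:tree}
Let $h\ne h_\star$. Then \eqref{pk} holds with $a_h,I_h\in(0,\infty)$. Moreover, for every $\eps>0$ there are $c,C>0$ such that
\begin{equation}\label{height}
P\big(|\C|=k,\ \C\not\subset B(\rot,\eps k)\big)\le Ce^{-(I_h+c)k}.
\end{equation}
\end{proposition}

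\begin{proof}
As in \cite{Szn16,AC20a}, we view $\varphi$ as a tree-indexed Markov chain with stationary law $\nu=\mathcal N(0,\frac{d-1}{d-2})$ and kernel $\kappa(a,\cdot)=\mathcal N(\frac a{d-1},\frac d{d-1})$. For $a\ge h$ set
\[
q(a)=\kappa(a,(-\infty,h)),\qquad\K f(a)=\int_h^\infty f(b)\,\kappa(a,\mathrm db).
\]
Let $\mathbb B$ be the complex space $L^d([h,\infty),\nu)$. Nelson's hypercontractivity theorem \cite{Nel73} states that the Ornstein--Uhlenbeck kernel with correlation $\rho$ is a contraction from $L^{p}$ to $L^{p'}$ if $\rho^2\le(p-1)/(p'-1)$. Here $\rho=1/(d-1)$, so we can take $p=d/(d-1)$ and $p'=d$. With H\"older's inequality,
\begin{equation}\label{hyper}
\|\K(f_1\cdots f_{d-1})\|_{\mathbb B}\le\|f_1\|_{\mathbb B}\cdots\|f_{d-1}\|_{\mathbb B}.
\end{equation}

Let $u^{(k)}(a)$ be the probability, given $\varphi(\rot)=a$, that $\C$ has exactly $k$ vertices in a fixed branch at $\rot$. Set $u_s=\sum_{k\ge0}s^ku^{(k)}$. Then $u^{(0)},u^{(1)}>0$, and
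\begin{equation}\label{fe}
u_s=q+s\K(u_s^{d-1}),\qquad\mathcal P(s):=\sum_{k\ge1}p_ks^k=s\int_h^\infty u_s^d\,\mathrm d\nu.
\end{equation}
Let $s_*\ge1$ be the radius of convergence of $\mathcal P$. It is finite by (G2), and $u_s\in\mathbb B$ for $|s|<s_*$.

\emph{Step 1: $u_*:=u_{s_*}$ belongs to $\mathbb B$.} Using automorphisms which exchange $\rot$ with another vertex, and then (G2) for each possible value of $\C$, we get
\[
E[\varphi(\rot)^2;|\C|=k]=E\Big[\frac1k\sum_{y\in\C}\varphi(y)^2;|\C|=k\Big]\le Cp_k.
\]
Hence $\int a^2u_s(a)^d\,\nu(\mathrm da)\le C\int u_s^d\,\mathrm d\nu$ for $0<s<s_*$. So there is $M>h$, independent of $s$, such that $\int_h^\infty u_s^d\,\mathrm d\nu\le2\int_h^Mu_s^d\,\mathrm d\nu$.

Let $s\in[\frac12,s_*)$, and let $\mu\in(0,\infty)$ be the infimum of $u_s$ on $[M,M+1]$. By \eqref{fe}, $\mu\ge c\mu^{d-1}$, so $\mu\le C$. For $a\in[h,M]$ and $a'\in[M,M+1]$ we have $\kappa(a,\cdot)\le C\kappa(a',\cdot)$ on $[h,\infty)$. Thus $u_s\le1+C\mu$ on $[h,M]$, and $\|u_s\|_{\mathbb B}$ is bounded uniformly in $s$. Monotone convergence gives $u_*\in\mathbb B$. By dominated convergence, $s\mapsto u_s\in\mathbb B$ is continuous on $\{|s|\le s_*\}$.

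\emph{Step 2: the linearisation.} Let $A_sf=(d-1)s\K(u_s^{d-2}f)$ and $A_*=A_{s_*}$. By \eqref{hyper}, $A_s$ is norm-continuous in $s$. The operator $\K$ is Hilbert--Schmidt on $L^2$ and bounded on $L^\infty$, so by interpolation it is compact on $\mathbb B$. Approximating $u_s$ by bounded functions in \eqref{hyper} shows that $A_s$ is compact.

For $s>0$ the kernel of $A_s$ is strictly positive. By the Jentzsch--Perron theorem \cite[Sections~V.5--V.6]{Sch74}, its spectral radius $r(s)>0$ is an algebraically simple eigenvalue with strictly positive right and left eigenfunctions. For $0<s<s_*$, differentiating \eqref{fe} gives $u_s'=\K(u_s^{d-1})+A_su_s'$. Pairing with the left eigenfunction shows that $r(s)<1$. By continuity, $r(s_*)\le1$.

If $r(s_*)<1$, the analytic implicit function theorem applied to \eqref{fe} extends $u_s$, and thus $\mathcal P$, analytically to a neighbourhood of $s_*$. This contradicts Pringsheim's theorem. So $r(s_*)=1$. Let $\chi,\psi$ be positive right and left eigenfunctions of $A_*$ with $\langle\psi,\chi\rangle=1$.

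Let $|s|=s_*$ and $s\ne s_*$. Then $|u_s|<u_*$ a.e., since $u^{(0)},u^{(1)}>0$. If $A_sf=f\ne0$, we would get $\langle\psi,|f|\rangle<\langle\psi,A_*|f|\rangle=\langle\psi,|f|\rangle$. So $\Id-A_s$ is invertible, and $\mathcal P$ extends analytically to a neighbourhood of $s$.

\emph{Step 3: the singularity.} Write $u=u_*+t\chi+w$ with $\langle\psi,w\rangle=0$, and consider the equation $u-q-s\K(u^{d-1})=0$. At $(t,s,w)=(0,s_*,0)$, the derivative of its left-hand side in $(s,w)$ is
\[
(\dot s,\dot w)\mapsto(\Id-A_*)\dot w-\dot s\,\K(u_*^{d-1}).
\]
This is an isomorphism onto $\mathbb B$, because $\Id-A_*$ is invertible on $\ker\psi$ and $\langle\psi,\K(u_*^{d-1})\rangle>0$. So the nearby solutions form an analytic curve $(s(t),w(t))$. Since $(\Id-A_*)\chi=0$, we have $s'(0)=0$ and $w'(0)=0$. Pairing the equation with $\psi$ gives
\[
s(t)=s_*\big(1-bt^2+O(t^3)\big),\qquad b=\binom{d-1}2\frac{\langle\psi,\K(u_*^{d-3}\chi^2)\rangle}{\langle\psi,\K(u_*^{d-1})\rangle}>0.
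\]
Hence $u_s$ is an analytic function of $z=\sqrt{1-s/s_*}$ near $z=0$. Since $u_s\le u_*$ for $0<s<s_*$,
\begin{equation}\label{exp}
u_s=u_*-b^{-1/2}z\chi+O(z^2).
\end{equation}
By \eqref{fe}, $\mathcal P(s)=\mathcal P(s_*)-b_1z+O(z^2)$ with $b_1>0$. By Step 2, $s_*$ is the only singularity on the circle of convergence. The transfer theorem \cite[Theorem~VI.4]{FS09} yields $p_k\sim b_1(4\pi)^{-1/2}k^{-3/2}s_*^{-k}$. This is \eqref{pk} with $I_h=\log s_*$.

\emph{Step 4: $s_*>1$.} Suppose that $s_*=1$. If $h>h_\star$, then $u_*=1$ and $A_*=(d-1)\K$. This operator has norm less than $1$ on $L^2$ for $h>h_\star$ \cite[Section~3]{Szn16}, which contradicts $A_*\chi=\chi$. If $h<h_\star$, then $u_*\le1$, with strict inequality on a set of positive measure. So
\[
1-u_*=\K(1-u_*^{d-1})>A_*(1-u_*),
\]
and pairing with $\psi$ gives a contradiction.

\emph{Step 5: proof of \eqref{height}.} By \eqref{exp} and first-order perturbation of the simple eigenvalue $1$, we have $r(s)=1-b_2z+O(z^2)$ as $s\uparrow s_*$, where
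\[
b_2=(d-1)(d-2)s_*b^{-1/2}\langle\psi,\K(u_*^{d-3}\chi^2)\rangle>0.
\]
Let $Z_\ell$ be the number of vertices of $\C$ at distance $\ell$ from $\rot$. Decomposing $\C$ along the path to such a vertex, we find, for every fixed small $z>0$,
\[
E[s^{|\C|}Z_\ell;|\C|<\infty]=ds\int_h^\infty u_s^{d-1}A_s^{\ell-1}(u_s-q)\,\mathrm d\nu\le C_ze^{-b_2z\ell/2}.
\]
Take $\ell=\lfloor\eps k\rfloor+1$ and use $s^{-k}\le s_*^{-k}e^{2z^2k}$. The left-hand side of \eqref{height} is then at most $C_zs_*^{-k}\exp(2z^2k-b_2z\eps k/2)$. It remains to choose $z$ small.
\end{proof}

\section{Comparison with the tree}\label{s:comp}

Take $j$ disjoint copies of $\T_d$ carrying independent free fields, all denoted by $\varphi$. Let $T'$ be the union of finite connected sets $T_1',\dots,T_j'$ containing the respective roots. Set $V'=T'\cup\partial T'$ and $m=|V'|$, and define the orthant
\[
\mathcal O=\{f\in\mathbb R^{V'}:f\ge h\text{ on }T',\ f<h\text{ on }\partial T'\}.
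\]
Let $\Sigma_0$ be the covariance of $\varphi$ on $V'$, and let $\gamma_\Sigma$ denote the centred Gaussian law with covariance $\Sigma$. Then $\gamma_{\Sigma_0}(\mathcal O)=\prod_iP(\C=T_i')$. Every sphere around $y$ contributes at most a constant to $\sum_zg(y,z)$, and the vertices of $V'$ at distance larger than $\log_{d-1}m$ contribute at most a constant in total. Hence
\begin{equation}\label{row}
\sum_{z\in V'}g(y,z)\le C\log m\qquad\text{for all }y.
\end{equation}

\begin{lemma}\label{l:orth}
If $\Sigma\ge\frac14\Id$ and $\Lambda=\sum_{y,z}|\Sigma(y,z)-\Sigma_0(y,z)|$, then
\[
e^{-C\Lambda m}\le\gamma_\Sigma(\mathcal O)/\gamma_{\Sigma_0}(\mathcal O)\le e^{C\Lambda\log^2m}.
\]
\end{lemma}

\begin{proof}
We have $\log(\mathrm d\gamma_\Sigma/\mathrm d\gamma_{\Sigma_0})(f)\ge-C\Lambda(1+|f|^2)$. The lower bound follows from Jensen's inequality under $\gamma_{\Sigma_0}(\cdot\mid\mathcal O)$ and (G2).

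For the upper bound, let $D$ be the diagonal matrix with entries $\sum_z|\Sigma(y,z)-\Sigma_0(y,z)|$. Then $\Sigma\le\Sigma_0+D$, and the difference has trace at most $2\Lambda$. By (G3),
\[
\gamma_\Sigma(\mathcal O)\le e^{4\Lambda}\gamma_{\Sigma_0+D}(\mathcal O)=e^{4\Lambda}E[H(D^{1/2}\xi)],
\]
where $\xi$ is a standard Gaussian vector and $H(v)=P(\varphi|_{V'}+v\in\mathcal O)$. By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave. So $H$ is log-concave, and $H(v)\le H(0)e^{\langle\zeta,v\rangle}$ with $\zeta=\nabla\log H(0)$. Therefore
\[
\gamma_\Sigma(\mathcal O)\le\gamma_{\Sigma_0}(\mathcal O)\exp\big(4\Lambda+\tfrac12\Lambda\|\zeta\|_\infty^2\big).
\]

It remains to show that $\|\zeta\|_\infty\le C\log m$. Let $f(y)=E[\varphi(y)\mid\mathcal O]$ for all vertices $y$ of the trees. Differentiating the Gaussian density gives $\zeta=\Sigma_0^{-1}(f|_{V'})$. Extending $\zeta$ by zero, we get $f=g\zeta$ by Gaussian regression, that is $f=Qf+\zeta$.

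For $y\in V'$, differentiating the constraint at $y$ instead shows that $|\zeta(y)|$ is the value at $0$ of the conditional density of $|\varphi(y)-h|$ given $\mathcal O$. This density on $[0,\infty)$ is log-concave. So is its tail function, which is thus at most $e^{-|\zeta(y)|t}$. Integrating over $t$ gives
\[
|\zeta(y)|\,|f(y)-h|\le1.
\]
Consequently, the finitely supported function $w=(|f|-|h|-1)_+$ satisfies $w\le Qw+\boldsymbol1_{V'}$. Iterating and using \eqref{row}, we obtain $w\le g\boldsymbol1_{V'}\le C\log m$. Thus $\|\zeta\|_\infty\le2\|f\|_\infty\le C\log m$.
\end{proof}

We now assume all of Assumption~\ref{ass}. Let $\ell=\lfloor c_1\log N\rfloor$. By Lemma~\ref{l:treelike}(b) we can fix $c_1>0$ so small that $D_{3\ell}\le\sqrt N$ and at most $N^{1-c}$ vertices are not $2\ell$-treelike. Call $(x_1,\dots,x_j)$ \emph{separated} if the $x_i$ are $2\ell$-treelike and their mutual distances exceed $3\ell$. All but a fraction $O(N^{-c})$ of the $j$-tuples are separated.

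For each $x\in V$ fix a covering map $\pi_x:\T_d\to\G$ with $\pi_x(\rot)=x$. For a connected set $T\ni x$, choose a spanning tree of $T$, and let $T'\ni\rot$ be its lift. Then $|T'|=|T|$ and $\pi_x(T')=T$, so the map $T\mapsto T'$ is injective.

\begin{proposition}\label{p:comp}
Fix $j$ and $M$. The following holds uniformly over $x_1,\dots,x_j\in V$ and disjoint connected sets $T_i\ni x_i$ with $|T_i|\le M\log N$. Let
\[
\varrho=P\big(\C_{x_i}^h(\Psi)=T_i\text{ for all }i\big)\Big/\prod_iP(\C=T_i').
\]
\begin{enumerate}
\item $\varrho\le\exp(C(\log\log N)^4)$.
\item If $(x_1,\dots,x_j)$ is separated and $T_i\subset B(x_i,\ell-1)$ for all $i$, then $\varrho=1+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be the map which equals $\pi_{x_i}$ on the $i$-th copy of $\T_d$. Note that $m\le C\log N$.

In case (b), $\pi$ is injective on $V'$. By \eqref{trunc} with $L=\ell$, the matrix $\Sigma(y,z)=G(\pi y,\pi z)$ satisfies $\Lambda\le m^2N^{-c}$. Lemma~\ref{l:orth} gives the claim.

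For (a) we may assume that no two of the $T_i$ are adjacent, as otherwise $\varrho=0$. Choose $S$ with $T'\subset S\subset V'$ which $\pi$ maps bijectively onto $\bigcup_i(T_i\cup\partial T_i)$. The forest spanned by $S$ projects to a forest $F\subset\G$ with $j$ components. Let $L=\lceil C_2\log\log N\rceil$ with $C_2$ large. A \emph{shortcut} is a non-backtracking path of length at most $L$ which has both endpoints in $F$ and is not contained in $F$. Let $H$ be the union of $F$ and all shortcuts. For $F\subset H'\subset H$, write $e(H')=|E(H')|-|V(H')|+j$.

We claim that $e(H)$ is bounded by a constant. Suppose that $e(H)\ge e_0$. Adding a shortcut which is not yet present increases $e$ by at least one. So $F$ and at most $e_0$ shortcuts form a graph $H'$ with $e(H')\ge e_0$. It has at most $j$ components, and at most $m+e_0L\le m+\log N$ vertices for large $n$.

By \eqref{pieces} and Assumption~\ref{ass}(b), $H'$ can be partitioned into at most $b$ connected pieces, each with at most $R_n/2$ vertices, where $b$ depends on neither $n$ nor $e_0$. One piece, or two adjacent pieces, lie in a ball of radius $R_n$ and so span at most one cycle. Hence no piece has more edges than vertices, and two pieces are joined by at most two edges. This gives $e(H')\le j+b^2$, a contradiction for $e_0=j+b^2+1$. The claim follows.

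Extend $F$ to a spanning forest of $H$ with $j$ components, and call the $e(H)$ remaining edges of $H$ \emph{extra}. Every shortcut uses an extra edge. At most $2i(d-1)^{i-1}$ non-backtracking paths of length $i$ use a given edge. Therefore
\begin{equation}\label{short}
\sum_{\text{shortcuts }\omega}(d-1)^{-|\omega|}\le CL^2.
\end{equation}
The edge joining a vertex of $V'\setminus S$ to $T'$ projects to an extra edge, and each extra edge arises at most twice in this way. So $|V'\setminus S|\le C$.

Let $\Sigma$ be the covariance of the vector which equals $\Psi\circ\pi$ on $S$ and has independent standard normal coordinates on $V'\setminus S$. Then $\Sigma\ge\frac14\Id$, and the numerator of $\varrho$ is at most $C\gamma_\Sigma(\mathcal O)$.

To estimate $\Lambda$, let $g^L(i)\le C(d-1)^{-i}$ be the truncated Green function of $\T_d$ between two vertices at distance $i$. Lifting the random walk to $\T_d$ gives $G^L(\pi y,\pi z)=\sum_\omega g^L(|\omega|)$, where the sum is over non-backtracking paths from $\pi y$ to $\pi z$ of length at most $L$. For $y,z\in S$, the path inside $F$, if there is one, contributes $\Sigma_0(y,z)+O(e^{-cL})$. All other paths are shortcuts. The rows and columns indexed by $V'\setminus S$ are controlled by \eqref{row}. With \eqref{trunc} and \eqref{short},
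\[
\Lambda\le Cm^2(e^{-cL}+L/N)+CL^2+C\log m\le C(\log\log N)^2.
\]
Lemma~\ref{l:orth} now gives (a).
\end{proof}

\section{Poisson approximation / Proof of Theorem~\ref{t:main}}\label{s:poi}

The asymptotics \eqref{pk} were proved in Proposition~\ref{p:tree}. Fix $M>2/I_h$ such that $\mathcal L_n\le M\log N$ whp. This is possible by Theorem~\ref{t:log} if $h<h_\star$, and by \cite[Theorem~4.1]{AC20b} if $h>h_\star$. Set
\[
\mu_n(k)=\frac{a_h}{1-e^{-I_h}}Nk^{-5/2}e^{-I_hk}.
\]
Suppose that $\mu_n(k_n)\to\mu\in(0,\infty)$ along a subsequence, so that $k_n\sim I_h^{-1}\log N$. Let $X_n$ be the number of components with size in $\mathcal I_n=[k_n,M\log N]$. By \eqref{pk},
\[
w_n:=\sum_{k\in\mathcal I_n}\frac{p_k}k\sim\frac\mu N.
\]
Let $w_n'$ be the same sum with $p_k$ replaced by $P(|\C|=k,\ \C\not\subset B(\rot,\ell-1))$. By \eqref{height} with $\eps=c_1/(2M)$, we have $w_n'\le N^{-1-c}$.

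The $j$-th factorial moment of $X_n$ equals
\[
\sum_{x_1,\dots,x_j}\ \sum_{T_1,\dots,T_j}\frac{P(\C_{x_i}^h(\Psi)=T_i\text{ for all }i)}{|T_1|\cdots|T_j|},
\]
where the $T_i\ni x_i$ are disjoint connected sets with sizes in $\mathcal I_n$. We split this sum into three parts.

By Proposition~\ref{p:comp}(a) and the injectivity of lifting, the tuples which are not separated contribute at most $N^{j-c+o(1)}w_n^j=o(1)$.

If $T_i\not\subset B(x_i,\ell-1)$, then $T_i'\not\subset B(\rot,\ell-1)$. So the terms in which this happens for some $i$ contribute at most $jN^{j+o(1)}w_n^{j-1}w_n'=o(1)$.

In the remaining terms, lifting is a bijection onto the connected subsets of $B(\rot,\ell-1)$ which contain $\rot$ and have size in $\mathcal I_n$. By Proposition~\ref{p:comp}(b), these terms sum to $(1+o(1))N^j(w_n-w_n')^j$, which tends to $\mu^j$.

Hence $X_n$ converges in law to a Poisson variable with mean $\mu$. The giant component, if present, is larger than $M\log N$ whp. Therefore
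\[
P(\mathcal L_n<k_n)=P(X_n=0)+o(1)\to e^{-\mu}.
\]
Both terms in \eqref{law} are monotone in $k$, and $\mu_n(k+1)/\mu_n(k)\to e^{-I_h}$ as $k\to\infty$. So the cases $\mu_n(k_n)\to0$ and $\mu_n(k_n)\to\infty$ follow by comparison with the case just treated. Since every sequence $(k_n)$ has a subsequence of one of these three types, \eqref{law} follows.

Finally, if $k=I_h^{-1}(\log N-\frac52\log\log N)+t$ with $t$ bounded, then $\mu_n(k)$ is asymptotic to a positive constant times $e^{-I_ht}$. This gives the tightness and completes the proof.\qed

\begin{remark}
Our results do not cover the critical level $h=h_\star$. Hypotheses (i) and (ii) of Theorem~\ref{t:log} enter only through Lemma~\ref{l:robust}. We do not know whether that lemma holds whenever $\inf_m\liminf_n\min_xP(|\C_x^{\tilde h}(\Psi)|\ge m)>0$ for some $\tilde h>h''$.
\end{remark}

\end{document}
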